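\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\ind{{\mathbf 1}}
\def\Poi{\mathrm{Poi}}
\def\Bin{\mathrm{Bin}}
\def\Var{\mathrm{Var}\,}
\def\Fcal{{\mathcal F}}
\def\eps{\varepsilon}

\begin{document}
\title{A short proof of the orientability threshold\\ of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hypergraph is $(\ell,k)$-orientable if every hyperedge can select $\ell$ of its vertices with no vertex selected more than $k$ times. Lelarge determined the threshold for this property in the random $h$-uniform hypergraph, together with the asymptotic size of a largest partial orientation. We give a short, self-contained proof of both results for the full range of parameters. We gradually replace the hyperedges by balls thrown at random vertices, and follow the expected deficiency in Hall's condition with two differential inequalities. The proof needs no cores, Gibbs measures, message passing or local weak limits.
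\end{abstract}

{\bf AMS Subject Headings:} 05C80, 60C05, 68Q87.

\section{Introduction}

Fix integers $h>\ell\geq1$ and $k\geq1$. The following load balancing problem is due to Gao and Wormald \cite{GW}. Every hyperedge of an $h$-uniform hypergraph has to select $\ell$ distinct vertices among its own, and no vertex may be selected more than $k$ times. When this can be done, the hypergraph is \emph{$(\ell,k)$-orientable}. Let $H_{n,m,h}$ be uniformly distributed over the $h$-uniform hypergraphs with vertex set $[n]=\{1,\dots,n\}$ and $m$ hyperedges. We write $\Bin$ and $\Poi$ for binomial and Poisson variables, $a^+=\max(a,0)$ and $Q(\xi,j)=\PP(\Poi(\xi)\geq j)$. Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Lelarge \cite{Lel}]\label{th:threshold}
Suppose that $\max(h-\ell,k)\geq2$. The equation
\begin{equation}\label{eq:xi}
hk=\xi\,\frac{\EE\left[\big(\ell-\Bin(h,1-Q(\xi,k))\big)^+\right]}{Q(\xi,k+1)\,\PP\big(\Bin(h-1,1-Q(\xi,k))<\ell\big)}
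\end{equation}
has exactly one positive solution $\xi^*$. Put
\[
c^*_{h,\ell,k}=\frac{\xi^*}{h\,\PP\big(\Bin(h-1,1-Q(\xi^*,k))<\ell\big)}.
\]
As $n\to\infty$, the probability that $H_{n,\lfloor cn\rfloor,h}$ is $(\ell,k)$-orientable tends to $1$ if $c<c^*_{h,\ell,k}$, and to $0$ if $c>c^*_{h,\ell,k}$.
\end{theorem}

For $\ell=1$ this is the load threshold of cuckoo hashing with $h$ choices and buckets of size $k$. Within that case, graphs were treated by Cain, Sanders and Wormald \cite{CSW} and by Fernholz and Ramachandran \cite{FR}. For $h\geq3$, the threshold with $k=1$ was found by Dietzfelbinger et al.\ \cite{DGMMPR}, Fountoulakis and Panagiotou \cite{FP} and Frieze and Melsted \cite{FM}, and the threshold with general $k$ by Fountoulakis, Khosla and Panagiotou \cite{FKP}. Gao and Wormald \cite{GW} allowed any $\ell$, provided that $k$ is large. These works rest on the structure of a core or on the analysis of a greedy algorithm.

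To our knowledge, the only proofs covering all parameters are that of \cite{Lel} and its extension by Leconte, Lelarge and Massouli\'e \cite{LLM}. They put a Gibbs measure on partial orientations, prove that belief propagation has a unique fixed point on the local weak limit, and then identify the right fixed point at zero temperature.

Like these two papers, we first solve an optimisation problem. Let $M_{\ell,k}(H)$ be the largest total number of selections when each hyperedge selects \emph{at most} $\ell$ of its vertices and each vertex is selected at most $k$ times.

\begin{theorem}[Lelarge \cite{Lel}]\label{th:size}
For all $h>\ell\geq1$, $k\geq1$ and $c>0$, almost surely
\[
\lim_{n\to\infty}\frac{M_{\ell,k}(H_{n,\lfloor cn\rfloor,h})}{cn}=\inf_{q\in[0,1]}\Fcal_{\ell,k}(q,c),
\]
where
\[
\Fcal_{\ell,k}(q,c)=\EE\left[\min\big(\ell,\Bin(h,1-Q(chq,k))\big)\right]+\frac{kQ(chq,k+1)}{c}.
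\]
\end{theorem}

Lelarge derives this from a formula for bipartite graphs with more general degree distributions \cite[Theorem 3]{Lel}, which we neither use nor reprove. Beyond elementary calculus and probability, we use only the max-flow min-cut theorem and two textbook concentration inequalities, stated in Section \ref{sec:overview}.

Several ideas come from elsewhere. Trading hyperedges for one-vertex terms is the interpolation method of Guerra and Toninelli, in the sparse form of Franz and Leone \cite{FL} and Panchenko and Talagrand \cite{PT}. The closest work in method is that of Barbier, Chan and Macris \cite{BCM}, who obtain matching bounds for a sparse inference problem from an adaptive interpolation, correlation inequalities and overlap concentration. Random one-vertex constraints also serve to decouple vertices in the pinning method for ranks of random matrices \cite{CEGHR}. Our upper bound is the usual comparison argument for Hamilton--Jacobi equations. For this approach to mean-field models, and its history, see Mourrat \cite{Mou} and Dominguez and Mourrat \cite{DM}. The last step, from an almost complete orientation to a complete one, follows the plan of \cite{GW,Lel}: exclude small obstructions, then vary the density. What we add is that the deficiency in Hall's condition satisfies such an equation, approximately, for an elementary reason (Lemma \ref{lem:local} and Proposition \ref{prop:pde}).

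Section \ref{sec:overview} defines the deficiency and outlines the argument. Section \ref{sec:analysis} proves the two differential inequalities and Section \ref{sec:interp} integrates them. Theorem \ref{th:size} is deduced in Section \ref{sec:limit}, and Theorem \ref{th:threshold} in Section \ref{sec:orient}.

\section{Deficiency and overview of the proof}\label{sec:overview}

Throughout, $r=h-\ell\geq1$. A \emph{system} $H$ on $[n]$ is a finite multiset of hyperedges and balls. Here a hyperedge is any tuple $e\in[n]^h$, and $|e\cap S|$ is the number of its coordinates that lie in $S$. A ball is a unit of load placed on one vertex. We write $H+e$ for $H$ with one more hyperedge $e$, and $H+v$ for $H$ with one more ball on $v$. For $S\subseteq[n]$, let
\[
f_H(S)=\sum_{e\in H}\big(|e\cap S|-r\big)^++\#\{\text{balls in }S\}-k|S|.
\]
This is the load forced into $S$ minus the capacity of $S$. The \emph{deficiency} of $H$ is
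\[
D(H)=\max_{S\subseteq[n]}f_H(S)\geq f_H(\emptyset)=0.
\]

An $h$-uniform hypergraph $H$ with $m$ hyperedges is a system without balls, and it satisfies the standard identity
\begin{equation}\label{eq:hall}
M_{\ell,k}(H)=\ell m-D(H).
\end{equation}
Indeed, join a source to each hyperedge with capacity $\ell$, each hyperedge to its vertices with capacity $1$, and each vertex to a sink with capacity $k$. The maximum integer flow has value $M_{\ell,k}(H)$, and this equals the minimum capacity of a cut. If $S$ is the set of vertices on the source side, the best cut has capacity $k|S|+\sum_e\min(\ell,h-|e\cap S|)=\ell m-f_H(S)$. This proves \eqref{eq:hall}. In particular, $H$ is $(\ell,k)$-orientable if and only if $D(H)=0$.

Two convex functions, of $x\in[0,1]$ and of $\xi\geq0$, describe hyperedges and vertices respectively:
\begin{align*}
\phi(x)&=\EE\big[(\Bin(h,x)-r)^+\big]=\EE\big[(\ell-\Bin(h,1-x))^+\big],\\
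\psi(\xi)&=\EE\big[(\Poi(\xi)-k)^+\big]=\xi Q(\xi,k)-kQ(\xi,k+1).
\end{align*}
Their derivatives are $\psi'(\xi)=Q(\xi,k)$ and
\[
\phi'(x)=h\,\PP\big(\Bin(h-1,x)\geq r\big)=h\,\PP\big(\Bin(h-1,1-x)<\ell\big).
\]
Note that $\phi(0)=\phi'(0)=0$, $\phi(1)=\ell$ and $0\leq\phi'\leq h$. Also $\phi''(x)=h(h-1)\PP(\Bin(h-2,x)=r-1)$ is positive on $(0,1)$.

Here is an informal outline. Let $nu(t,\lambda)$ be the expected deficiency with about $tn$ random hyperedges and $\lambda n$ random balls. One more ball raises $D$ with probability $x=\partial_\lambda u$. One more hyperedge acts exactly like $h$ balls, except that the first $r$ units of increase are not counted. If these balls act almost independently, then
\[
\partial_tu\approx\phi(\partial_\lambda u),\qquad u(0,\lambda)=\psi(\lambda).
\]
Proposition \ref{prop:pde} is a precise form of this equation. Following its characteristic lines leads from $(c,0)$ to the axis $t=0$, where only balls and bins remain.

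We shall use two facts about a function $Z$ of independent variables $X_1,\dots,X_N$. If the $X_i$ are real with finite variance and $Z$ is $L$-Lipschitz in each of them, the Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\begin{equation}\label{eq:ES}
\Var Z\leq L^2\sum_i\Var X_i.
\end{equation}
If the $X_i$ are arbitrary and changing any one of them changes $Z$ by at most $L$, McDiarmid's inequality \cite[Theorem 6.2]{BLM} gives, for $a>0$,
\begin{equation}\label{eq:McD}
\PP(|Z-\EE Z|>a)\leq2e^{-2a^2/(NL^2)}.
\end{equation}

\section{Analysis of the deficiency}\label{sec:analysis}

\subsection{Local changes}

\begin{lemma}\label{lem:local}
For every system $H$, all vertices $v,w$ and every hyperedge $e=(v_1,\dots,v_h)$,
\begin{gather}
0\leq D(H+v)-D(H)\leq D(H+w+v)-D(H+w)\leq1,\label{eq:ball}\\
D(H+e)-D(H)=\big(D(H+v_1+\dots+v_h)-D(H)-r\big)^+\in[0,\ell].\label{eq:edge}
\end{gather}
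\end{lemma}

\begin{proof}
The outer inequalities in \eqref{eq:ball} are clear. Since $j\mapsto(j-r)^+$ is convex, we have $f_H(S)+f_H(T)\leq f_H(S\cap T)+f_H(S\cup T)$. Hence
\[
f_{H+v}(S)+f_{H+w}(T)\leq f_H(S\cap T)+f_{H+w+v}(S\cup T)\leq D(H)+D(H+w+v).
\]
Maximising over $S$ and $T$ gives the middle inequality. For \eqref{eq:edge}, maximise both sides of the identity $f_{H+e}=\max(f_H,\,f_{H+v_1+\dots+v_h}-r)$.
\end{proof}

Call a vertex $v$ \emph{full} in $H$ if $D(H+v)=D(H)+1$, and let $\rho(H)$ be the proportion of full vertices. By \eqref{eq:ball}, a full vertex stays full when balls are added.

\subsection{Poisson systems}

For $t,\lambda\geq0$, let $H=H(t,\lambda)$ consist of $\Poi(tn)$ uniform hyperedges and $\Poi(\lambda n)$ uniform balls, all independent. Put
\[
u(t,\lambda)=u_n(t,\lambda)=\frac1n\,\EE D(H).
\]
When $t=0$ each vertex contributes its own overflow, so $u(0,\lambda)=\psi(\lambda)$. In general,
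\[
nu(t,\lambda)=\sum_{i,j\geq0}\PP(\Poi(tn)=i)\,\PP(\Poi(\lambda n)=j)\,d_{ij},
\]
where $d_{ij}\leq\ell i+j$ is the expected deficiency with $i$ hyperedges and $j$ balls. Termwise differentiation shows that $u$ is smooth and that, for an independent uniform hyperedge $e$,
\begin{equation}\label{eq:deriv}
\partial_\lambda u=\EE\rho(H)\in[0,1],\qquad\partial_tu=\EE\big[D(H+e)-D(H)\big]\in[0,\ell].
\end{equation}
The multiplicities in $H$ of the $n^h$ possible hyperedges and of the $n$ possible balls are independent Poisson variables. By Lemma \ref{lem:local} and \eqref{eq:ES},
\begin{equation}\label{eq:var}
\Var D(H)\leq\ell^2(t+\lambda)n.
\end{equation}

\begin{proposition}\label{prop:pde}
Let $t,\lambda\geq0$ and $\eta>0$, and put $p=\big(u(t,\lambda+\eta)-u(t,\lambda)\big)/\eta\in[0,1]$. Then
\[
\phi\big(\partial_\lambda u(t,\lambda)\big)\leq\partial_tu(t,\lambda)\leq\phi(p)+\frac{h^2+2h\ell\sqrt{(t+\lambda+\eta)n}}{\eta n}.
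\]
\end{proposition}

\begin{proof}
Add $h$ independent uniform balls to $H_0=H$, one at a time, to obtain $H_1,\dots,H_h$. We generate the $i$-th ball by listing the vertices with those full in $H_{i-1}$ first, and taking the one in position $\lceil nU_i\rceil$, where the $U_i$ are uniform on $(0,1)$ and independent of each other and of $H$. By \eqref{eq:edge} and \eqref{eq:deriv},
\begin{equation}\label{eq:coins}
\partial_tu=\EE\Big[\Big(\sum_{i=1}^h\ind\big(U_i\leq\rho(H_{i-1})\big)-r\Big)^+\Big].
\end{equation}
Since $\rho(H_{i-1})\geq\rho(H)$, this is at least $\EE\phi(\rho(H))$. Jensen's inequality gives the lower bound.

For the upper bound, let $J$ be an independent batch of $\Poi(\eta n)$ uniform balls, and let $\EE_J$ denote expectation over $J$ alone. When $J$ is added to $H_i$, every ball that lands on a vertex full in $H_i$ raises the deficiency by one. So for all $i\leq h$,
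\[
\rho(H_i)\leq\frac{\EE_JD(H_i+J)-D(H_i)}{\eta n}\leq Y:=\frac{\EE_JD(H+J)+h-D(H)}{\eta n}.
\]
As $Y$ depends only on $H$, \eqref{eq:coins} gives
\[
\partial_tu\leq\EE\phi(\min(Y,1))\leq\phi(p)+h\,\EE|Y-p|.
\]
Finally, $H+J$ has the law of $H(t,\lambda+\eta)$. Hence, by \eqref{eq:var},
\begin{align*}
\eta n\,\EE|Y-p|&\leq h+\EE\big|D(H+J)-\EE D(H+J)\big|+\EE\big|D(H)-\EE D(H)\big|\\
&\leq h+2\ell\sqrt{(t+\lambda+\eta)n}.\qedhere
\end{align*}
\end{proof}

\section{From hyperedges to balls}\label{sec:interp}

Fix $c>0$ and define
\[
\Phi(x,\xi)=c\phi(x)+\psi(\xi)-x\xi,\qquad d(c)=\max_{x\in[0,1]}\Phi\big(x,c\phi'(x)\big).
\]

\begin{proposition}\label{prop:limit}
We have $\lim_{n\to\infty}u_n(c,0)=d(c)$.
\end{proposition}

\begin{proof}
For $(t,x)\in[0,c]\times[0,1]$, put
\[
I(t,x)=u\big(t,(c-t)\phi'(x)\big)-(c-t)\big(x\phi'(x)-\phi(x)\big).
\]
Then $I(0,x)=\Phi(x,c\phi'(x))$ and $I(c,x)=u(c,0)$. With the derivatives of $u$ evaluated at $(t,\lambda)$, where $\lambda=(c-t)\phi'(x)$, we have
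\begin{align}
\partial_tI&=\partial_tu-\phi(x)-\phi'(x)(\partial_\lambda u-x),\label{eq:It}\\
\partial_xI&=(c-t)\,\phi''(x)\,(\partial_\lambda u-x).\label{eq:Ix}
\end{align}
Since $\partial_tu\geq\phi(\partial_\lambda u)$ and $\phi$ is convex, \eqref{eq:It} is nonnegative. Therefore $u(c,0)\geq d(c)$.

For the other direction, fix $0<\eps<\min(c,1)$. Let $(t,x)$ maximise $I(t,x)-2h\eps t$ over $[0,c-\eps]\times[0,1]$. We claim that $t=0$ once $n$ is large enough.

Suppose that $t>0$, so that $\partial_tI\geq2h\eps$ at this point. We also have $\partial_\lambda u\geq x$ there. Otherwise $x>0$, and by \eqref{eq:Ix} a small decrease of $x$ would increase $I$. Thus \eqref{eq:It} gives
\begin{equation}\label{eq:fast}
\partial_tu(t,\lambda)\geq\phi(x)+2h\eps.
\end{equation}
As $\partial_tu\leq\ell=\phi(1)\leq\phi(x)+h(1-x)$, it follows that $x+\eps\leq1$. Let
\[
\eta=(c-t)\big(\phi'(x+\eps)-\phi'(x)\big)\geq\eps\min_{0\leq y\leq1-\eps}\big(\phi'(y+\eps)-\phi'(y)\big)>0.
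\]
The inequality $I(t,x+\eps)\leq I(t,x)$ yields
\[
u(t,\lambda+\eta)-u(t,\lambda)\leq(c-t)\int_x^{x+\eps}y\,\phi''(y)\,dy\leq(x+\eps)\eta.
\]
The lower bound on $\eta$ does not depend on $n$, and $t+\lambda+\eta\leq ch$. So Proposition \ref{prop:pde} gives
\[
\partial_tu(t,\lambda)\leq\phi(x+\eps)+Cn^{-1/2}\leq\phi(x)+h\eps+Cn^{-1/2},
\]
where $C$ depends only on $h,\ell,c,\eps$. For large $n$ this contradicts \eqref{eq:fast}, which proves the claim.

Consequently, for large $n$,
\[
u(c,0)\leq u(c-\eps,0)+\ell\eps=I(c-\eps,0)+\ell\eps\leq d(c)+2hc\eps+\ell\eps.
\]
Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\section{Computation of the limit and asymptotics for large hypergraphs}\label{sec:limit}

We first rewrite $d(c)$ in terms of
\[
G(\xi)=\Phi\big(\psi'(\xi),\xi\big)=c\,\phi\big(Q(\xi,k)\big)-kQ(\xi,k+1).
\]
The next lemma is an instance of Toland's duality for differences of convex functions.

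\begin{lemma}\label{lem:dual}
We have $d(c)=\max_{0\leq\xi\leq ch}G(\xi)=\sup_{\xi\geq0}G(\xi)$.
\end{lemma}

\begin{proof}
The function $\Phi$ is convex in each variable separately. Given $x$, let $\xi=c\phi'(x)\in[0,ch]$. Then $\partial_x\Phi(x,\xi)=0$, so $\Phi(x,\xi)\leq\Phi(\psi'(\xi),\xi)=G(\xi)$. Conversely, given $\xi\geq0$, let $x=\psi'(\xi)$. Then $\partial_\xi\Phi(x,\xi)=0$, so $G(\xi)\leq\Phi(x,c\phi'(x))\leq d(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:size}]
Let $m=\lfloor cn\rfloor$, and let $H^*_m$ be the system formed by $m$ independent uniform hyperedges. By \eqref{eq:edge},
\[
|\EE D(H^*_m)-nu(c,0)|\leq\ell\,\EE|\Poi(cn)-m|=O(\sqrt n).
\]
Proposition \ref{prop:limit} therefore gives
\begin{equation}\label{eq:mean}
\EE D(H^*_m)/n\to d(c).
\end{equation}

Call $H^*_m$ \emph{simple} if its hyperedges form $m$ distinct sets of size $h$. Conditioned on this event it has the law of $H_{n,m,h}$. Exposing the hyperedges in turn, we see that for large $n$ the event has probability at least $(1-h^2/n-m\,h!/n^h)^m$, which is bounded away from zero because $h\geq2$. So there is a constant $K$ such that, for large $n$ and every set $A$ of integers,
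\begin{equation}\label{eq:transfer}
\PP\big(D(H_{n,m,h})\in A\big)\leq K\,\PP\big(D(H^*_m)\in A\big).
\end{equation}

Replacing one hyperedge changes $D$ by at most $\ell$. By \eqref{eq:McD}, \eqref{eq:mean} and \eqref{eq:transfer}, for each $\eps>0$ the probability that $|D(H_{n,m,h})/n-d(c)|>\eps$ is exponentially small in $n$. The Borel--Cantelli lemma and \eqref{eq:hall} show that $M_{\ell,k}(H_{n,m,h})/(cn)\to\ell-d(c)/c$ almost surely. Since $\Fcal_{\ell,k}(q,c)=\ell-G(chq)/c$, Lemma \ref{lem:dual} identifies this limit with $\inf_q\Fcal_{\ell,k}(q,c)$.
\end{proof}

\section{Application to the orientability threshold}\label{sec:orient}

From now on $\max(r,k)\geq2$. We first find where $d(c)$ becomes positive.

\begin{lemma}\label{lem:root}
Equation \eqref{eq:xi} has exactly one positive solution, and $d(c)>0$ if and only if $c>c^*_{h,\ell,k}$.
\end{lemma}

\begin{proof}
For $\xi>0$, write $x=Q(\xi,k)$, $z=kQ(\xi,k+1)$ and $R(\xi)=z/\phi(x)$. We have $G(0)=0$ and $G(\xi)=\phi(x)(c-R(\xi))$. By Lemma \ref{lem:dual}, $d(c)>0$ if and only if $c>\inf R$.

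Since $dz/d\xi=\xi\,dx/d\xi>0$, the derivative $R'(\xi)$ has the sign of $\xi\phi(x)-z\phi'(x)$. Equation \eqref{eq:xi} says exactly that this quantity vanishes. Let $B\sim\Bin(h,x)$ and $N\sim\Poi(\xi)$. Then
\[
x\phi'(x)=\EE[B\ind(B>r)]=\phi(x)+r\PP(B>r),\qquad\xi x=\EE[N\ind(N>k)],
\]
and $z=k\PP(N>k)$. Therefore
\begin{equation}\label{eq:sign}
\frac{\xi\phi(x)-z\phi'(x)}{\xi x\phi'(x)}=1-\frac{r}{\EE[B\mid B>r]}-\frac{k}{\EE[N\mid N>k]}.
\end{equation}
Each conditional law has weights proportional to $a_j\theta^j$ with fixed $a_j$, where $\theta=x/(1-x)$ for $B$ and $\theta=\xi$ for $N$. The derivative of the mean of such a law with respect to $\log\theta$ is its variance, which is positive in the case of $N$. So \eqref{eq:sign} is strictly increasing in $\xi$. Its limits as $\xi\to0$ and as $\xi\to\infty$ are
\[
1-\frac r{r+1}-\frac k{k+1}=\frac{1-kr}{(r+1)(k+1)}<0\qquad\text{and}\qquad1-\frac rh>0.
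\]
Hence it has exactly one zero $\xi^*$, and $\xi^*$ minimises $R$. At this point $R=z/\phi(x)=\xi^*/\phi'(x)=c^*_{h,\ell,k}$.
\end{proof}

Next we exclude small obstructions.

\begin{lemma}\label{lem:small}
For every $c>0$ there is $\gamma\in(0,1)$ such that, with probability tending to $1$, the system $H=H^*_{\lfloor cn\rfloor}$ satisfies $f_H(S)\leq0$ whenever $|S|\leq\gamma n$.
\end{lemma}

\begin{proof}
Let $a=(h-1)/\ell$. Then $ka>1$, because $k\geq1$ and $a\geq1$ and at least one of these inequalities is strict. Also $a(j-r)\leq j-1$ for $r\leq j\leq h$, since this linear inequality holds at both endpoints.

Fix $S$ of size $s\geq1$, and put $y=s/n$ and $\theta=y^{-a}\geq1$. For a uniform hyperedge $e$,
\[
\EE\,\theta^{(|e\cap S|-r)^+}\leq1+\sum_{j=r+1}^h\binom hj y^{j-a(j-r)}\leq1+2^hy.
\]
By Markov's inequality, $\PP(f_H(S)>0)\leq\theta^{-ks}(1+2^hy)^{cn}\leq y^{kas}\exp(2^hcs)$. There are at most $y^{-s}\exp(s)$ sets of size $s$. So the probability of failure is at most
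\[
\sum_{1\leq s\leq\gamma n}\Big(\exp(1+2^hc)\,(s/n)^{ka-1}\Big)^s.
\]
If $\gamma$ is small enough, the $s$-th term is at most $2^{-s}$. Each term tends to $0$ as $n\to\infty$, and hence so does the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:threshold}]
The assertion about \eqref{eq:xi} is part of Lemma \ref{lem:root}. Let $m=\lfloor cn\rfloor$. If $c>c^*_{h,\ell,k}$, then $D(H_{n,m,h})/n\to d(c)>0$ by Section \ref{sec:limit}, so the probability of being orientable tends to $0$.

Now let $c<c'<c^*_{h,\ell,k}$ and $m'=\lfloor c'n\rfloor$. Obtain $H^*_{m'}$ by adding $m'-m$ independent uniform hyperedges to $H=H^*_m$. Take $\gamma$ from Lemma \ref{lem:small}, and let $\mathcal E$ be the event that $f_H(S)>0$ for some $S$ with $|S|>\gamma n$. On $\mathcal E$, choose such an $S$ before exposing the new hyperedges. Each of them adds at least $\phi(\gamma)>0$ to $f(S)$ in expectation. Hence
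\[
\EE D(H^*_{m'})\geq\PP(\mathcal E)\,(m'-m)\,\phi(\gamma).
\]
The left-hand side is $o(n)$ by \eqref{eq:mean}, because $d(c')=0$. Thus $\PP(\mathcal E)\to0$. Together with Lemma \ref{lem:small}, this gives $\PP(D(H^*_m)>0)\to0$. By \eqref{eq:transfer} and \eqref{eq:hall}, $H_{n,m,h}$ is $(\ell,k)$-orientable with probability tending to $1$.
\end{proof}

\end{document}
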